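# RISK-NEUTRAL MEASURES IN THE ARBITRAGE PRICING MODEL WITH ARBITRARY INDEPENDENT NOISE

Claude

*Autonomous unpublished manuscript*

We consider Ross's arbitrage pricing model, a one-period market with countably many assets driven by independent sources of risk. Risk-neutral measures have been constructed for this model under moment or tail assumptions [Rásonyi *Decis. Econ. Finance* **27** (2004) 109–123]. Here the laws of the sources are arbitrary. Our main result is an explicit necessary and sufficient condition for the existence of an equivalent risk-neutral measure. Such a measure may have to destroy independence, and we construct it from a counterpart of Kakutani's theorem for arbitrary couplings. We also find the exact conditions for the existence of a density in $L^p$, $1<p\le\infty$, and for the closedness of the attainable claims. Superhedging duality and the existence of optimal portfolios follow, without moment assumptions.

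**1. Introduction.** We consider the factor model of Ross [19] with independent noise, as in [3, 11, 16]. After a change of basis, its excess returns take the form $X_i=\varepsilon_i-b_i$, $i\ge1$, where the $\varepsilon_i$ are independent. When the $\varepsilon_i$ are centered with unit variance, the absence of asymptotic arbitrage in the mean–variance sense of Ross and Huberman [10] leads to

$$(1.1)\qquad \sum_i b_i^2<\infty .$$

This relation does not provide a pricing measure. With finitely many assets, the absence of arbitrage is equivalent to the existence of an equivalent risk-neutral measure [6], but this fails for infinitely many [20]. We answer the resulting question: for which laws of the $X_i$ does such a measure exist?

The general theory of large markets gives abstract conditions; see Klein [13] and Cuchiero, Klein and Teichmann [5]. The latter paper obtains a separating measure and shows that a martingale measure need not exist. To our knowledge, conditions on the parameters of Ross's model were available only in special cases. Kabanov and Kramkov [11] described asymptotic arbitrage for bounded noise. Rásonyi treated stable laws in [15]. In [16, 18] he obtained risk-neutral measures from (1.1), assuming either bounded third moments, or uniformly integrable squares together with uniform lower bounds on both tails. The results on optimal investment and superhedging in [3, 17, 18] rest on hypotheses of the same kind.

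Without such hypotheses, three difficulties appear:

1. Condition (1.1) is neither necessary nor sufficient, even when all variances equal one.
2. The natural candidate is a product of one-dimensional risk-neutral laws. Every such product may be singular although an equivalent risk-neutral measure exists.
3. The existence of a risk-neutral measure, the existence of a bounded density and the closedness of the cone of attainable claims become different properties.

We characterize each of these properties by series whose $i$th term depends only on the law of $X_i$. To deal with part 2, we determine which sequences of marginals belong to some probability equivalent to a given product measure. The answer is that the marginal densities must be positive and have lower limit at least one almost surely. Kakutani's theorem [12] answers the same question when the new probability must itself be a product.

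Section 2 introduces the market. The criteria are stated in Section 3, and their consequences for hedging and investment in Section 4. We solve the marginal problem in Section 5 and study limits of portfolios in Section 6. Sections 7 and 8 complete the proofs.

We work on a probability space $(\Omega,\mathcal F,\mathbb P)$, and relations between random variables hold almost surely. The space $L^0$ of real random variables carries the topology of convergence in probability. A *density* is a nonnegative random variable with mean one. For $1<p<\infty$ we put $q=p/(p-1)$. The $\ell^2$ norm of a sequence is written $|\cdot|$. We use the conventions $x/\infty=0$ and $0\cdot\infty=0$.

## 2. A market with independent sources of risk.

2.1. *The factor model.* Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent real random variables, the first $m$ of which are the factors. The interest rate is zero and the returns are

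$$R_i=\mu_i+\bar\beta_i\varepsilon_i\quad(i\le m),\qquad R_i=\mu_i+\sum_{j\le m}\beta_i^j\varepsilon_j+\bar\beta_i\varepsilon_i\quad(i>m),$$

with $\bar\beta_i\ne0$. This system is triangular. There are thus constants $b_i$ such that, for each $n$, the variables $X_i:=\varepsilon_i-b_i$, $i\le n$, span the same space as $R_1,\ldots,R_n$.

From now on, $X=(X_i)_{i\ge1}$ is any sequence of independent real random variables, none of which vanishes identically. No integrability is required. The set of equivalent risk-neutral measures is

$$\mathcal M:=\{\mathbb Q\sim\mathbb P: X_i\in L^1(\mathbb Q)\text{ and }\mathbb E^{\mathbb Q}[X_i]=0\text{ for all }i\}.$$

It can be nonempty only if

$$(NA)\qquad \mathbb P[X_i>0]>0\quad\text{and}\quad\mathbb P[X_i<0]>0\qquad\text{for all }i.$$

We assume $(NA)$ throughout.

2.2. *Portfolios and attainable claims.* Let $\Phi$ be the vector space of real sequences $\phi$ for which $V(\phi):=\sum_i\phi_iX_i$ converges almost surely. Let $\mathcal K$ be the set of gains $V(\phi)$ of finitely supported sequences. We define

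$$A:=\{g\in L^0: g\le V(\phi)\text{ for some }\phi\in\Phi\},\qquad C:=(1+A)\cap L^0_+ .$$

The worst losses of a long and of a short unit position are

$$a_i:=\operatorname{ess\,sup}(-X_i),\qquad a_i':=\operatorname{ess\,sup}X_i ,$$

and both lie in $(0,\infty]$. For a real sequence $\phi$, set $\rho_i(\phi):=\phi_i^+a_i+\phi_i^-a_i'$ and $\rho(\phi):=\sum_i\rho_i(\phi)$.

LEMMA 2.1. (i) *If $\phi\in\Phi$ and $c>0$, then $\mathbb P[V(\phi)<c]>0$.*

(ii) *If $\phi\in\Phi$ and $V(\phi)\ge-x$, then $\rho(\phi)\le x$. In particular, $A\cap L^0_+=\{0\}$.*

(iii) *If $\mathbb Q\in\mathcal M$ and $\rho(\phi)<\infty$, then $\phi\in\Phi$ and $\mathbb E^{\mathbb Q}[V(\phi)]=0$.*

PROOF. Write $V(\phi)=S_n+T_n$, where $S_n$ is the $n$th partial sum. By $(NA)$, $\mathbb P[S_n\le0]>0$. For large $n$ we also have $\mathbb P[T_n<c]>0$, and (i) follows by independence.

If $V(\phi)\ge-x$, then (i) applied to $T_n$ shows that $S_n\ge-x$. Since $\operatorname{ess\,inf}S_n=-\sum_{i\le n}\rho_i(\phi)$, this gives (ii).

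For (iii), apply monotone convergence to the nonnegative terms $\phi_iX_i+\rho_i(\phi)$. $\square$

**3. The no-arbitrage criteria.** Normalize the long and short positions by their worst losses:

$$Y_i:=X_i/a_i,\qquad Y_i':=-X_i/a_i' .$$

Both variables are at least $-1$. For $\delta>0$, let

$$\lambda_i(\delta):=\sup\{\lambda\in(0,1]:\ \mathbb E[Y_i\wedge\lambda^{-1}]\ge\delta\ \text{ or }\ \mathbb E[Y_i'\wedge\lambda^{-1}]\ge\delta\},$$

with $\sup\varnothing=0$. By continuity, the supremum is attained when it is positive. Our main result reads as follows.

THEOREM 3.1. *The following are equivalent:*

(i) *$\mathcal M\ne\varnothing$;*

(ii) *there are no $c>0$ and $V_n\in\mathcal K$ such that $V_n\ge-1$ and $\mathbb P[V_n\ge c]\to1$;*

(iii) *$\sum_i\lambda_i(\delta)<\infty$ for every $\delta>0$;*

(iv) *$C$ is closed in probability.*

The integrability of the density is governed by investment problems with a single asset. For a continuous function $u$ which is bounded above and satisfies $u(0)=0$, put

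$$J_i(u):=\sup_{\lambda\in\mathbb R}\mathbb E[u(\lambda X_i)]\ge0 .$$

For $1<p<\infty$ and $K>1$, we use

$$u_p(x):=1-((1-x)^+)^q,\qquad w_K(x):=1-(e^{-x}\wedge K),$$

$$v_K(x):=\begin{cases}u_2(x),&x\ge1-K,\\ (K-1)^2+2Kx,&x<1-K.\end{cases}$$

THEOREM 3.2. (i) *Let $1<p<\infty$. Some $\mathbb Q\in\mathcal M$ has a density in $L^p$ if and only if $\sum_iJ_i(u_p)<\infty$. It can then be chosen so that the $X_i$ remain independent.*

(ii) *Some $\mathbb Q\in\mathcal M$ has a bounded density if and only if $\sum_iJ_i(v_K)<\infty$ for some $K>1$.*

The third criterion identifies the markets in which the closedness theorem of [20] for finitely many assets remains true.

THEOREM 3.3. *The following are equivalent:*

(i) *$\inf_{V\in\mathcal K}\mathbb P[V\le0]>0$;*

(ii) *$\sum_iJ_i(w_K)<\infty$ for some $K>1$;*

(iii) *$A$ is closed in probability;*

(iv) *for every $\mathbb P'\sim\mathbb P$ there is $\mathbb Q\in\mathcal M$ with $d\mathbb Q/d\mathbb P'$ bounded.*

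We call (i) the *uniform no-arbitrage* condition, $(UNA)$. Property (iv) was studied by Rásonyi [15], who related it to asymptotic arbitrage and gave an explicit criterion for stable laws.

EXAMPLE 3.1. Let $\varepsilon_i=\pm1$ with equal probabilities and let $|b_i|<1$. Then $\lambda_i(\delta)$ equals $1/(1+2\delta)$ if $|b_i|/(1-|b_i|)\ge\delta$, and equals $0$ otherwise. Hence $\mathcal M\ne\varnothing$ if and only if $b_i\to0$. This condition appears in [11] in connection with asymptotic arbitrage of the second kind. If $b_i\to0$ and (1.1) fails, the only risk-neutral product law is singular by [12]. Every element of $\mathcal M$ then makes the $X_i$ dependent.

EXAMPLE 3.2. Let $\zeta_i$ equal $2^i$ with probability $2^{-i}$, and otherwise equal $-1$ or $2$ with equal probabilities. Set $X_i=\zeta_i/\sqrt{\operatorname{Var}\zeta_i}$ and $b_i=-\mathbb E[X_i]$. Then $b_i^2=O(2^{-i})$, so (1.1) holds. However, $Y_i=\zeta_i$ and $\lambda_i(1/2)\ge1/2$, so $\mathcal M=\varnothing$. For the insufficiency of (1.1), see also [16].

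EXAMPLE 3.3. Let $X_i=\mathbb 1_{B_i}-r_i$, where the events $B_i$ are independent and $\mathbb P[B_i]=4^{-i}$. If $r_i=i4^{-i}$, the risk-neutral product density lies in every $L^p$ with $p<\infty$, but no risk-neutral density is bounded. If $r_i=4^{-i}$, then $\mathbb P\in\mathcal M$, but the gains $-X_i$ violate $(UNA)$.

REMARK 3.1. The factors need not be traded or mutually independent. Let $R_i=\mu_i+\beta_i\cdot f+e_i$, where $f$ is a random vector in $\mathbb R^m$ and $f,e_1,e_2,\ldots$ are independent. An equivalent risk-neutral measure under which $f$ is integrable exists if and only if the following holds: for some $\gamma$ in the relative interior of the convex hull of the support of $f$, the nonzero variables among $X_i:=\mu_i+\beta_i\cdot\gamma+e_i$ satisfy $(NA)$ and Theorem 3.1(iii).

Indeed, by [6] these $\gamma$ are exactly the means of $f$ under equivalent probabilities, and $R_i=X_i+\beta_i\cdot(f-\gamma)$. For necessity, take $\gamma=\mathbb E^{\mathbb Q}[f]$. For sufficiency, multiply a $\sigma(X)$-measurable risk-neutral density for $X$ by a positive $\sigma(f)$-measurable density under which $f$ has mean $\gamma$.

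**4. Superhedging and existence of optimal portfolios.** Carassus and Rásonyi [3] proved a superhedging theorem under (1.1) and a uniform bound on third moments. With $\mathcal M$ as the set of dual variables, it suffices that this set be nonempty.

THEOREM 4.1. *Let the conditions of Theorem 3.1 hold, and fix $g\in L^0_+$ and $x\ge0$. Then $g\le x+V(\phi)$ for some $\phi\in\Phi$ if and only if $\mathbb E^{\mathbb Q}[g]\le x$ for all $\mathbb Q\in\mathcal M$.*

THEOREM 4.2. *Let $(UNA)$ hold, and let $U:\mathbb R\to\mathbb R$ be concave, nondecreasing and bounded above. For every endowment $B\in L^0$, the supremum of $\mathbb E[U(B+V(\phi))]$ over $\phi\in\Phi$ is attained.*

In the classical normalization, these results take a simple form.

COROLLARY 4.1. *Let $X_i=\varepsilon_i-b_i$, with $\mathbb E[\varepsilon_i]=0$, $\mathbb E[\varepsilon_i^2]=1$ and*

$$(4.1)\qquad \inf_i\mathbb E|\varepsilon_i|>0 .$$

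*Then (1.1), $(UNA)$, the existence of $\mathbb Q\in\mathcal M$ with bounded density, and the existence of $\mathbb Q\in\mathcal M$ with density in $L^2$ are equivalent. If they hold, then $\Phi=\ell^2$. Moreover, $\phi\mapsto\mathbb E[U(x+V(\phi))]$ then has a maximizer for every $x\in\mathbb R$ and every concave nondecreasing $U:\mathbb R\to\mathbb R$ such that $U(y)/y\to0$ as $y\to\infty$.*

REMARK 4.1. Uniform integrability of $(\varepsilon_i^2)$ implies (4.1). Condition (4.1) is therefore weaker than the moment and tail hypotheses recalled in the Introduction.

It is also sharp. If it fails, choose distinct indices $i_k$ with $\mathbb E|\varepsilon_{i_k}|\le4^{-k}$, $k\ge1$. Put $b_{i_k}=\pm2^{-k}$, and $b_i=0$ for the other indices. Since $\operatorname{ess\,sup}|\varepsilon_i|\ge1$, the signs can be chosen so that $(NA)$ holds. Then (1.1) holds, whereas a bounded risk-neutral density $Z$ would satisfy $2^{-k}\le4^{-k}\|Z\|_\infty$ for all $k$.

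**5. Densities with prescribed marginals.** Let $\mathcal G_1,\mathcal G_2,\ldots$ be independent $\sigma$-fields, and let $Z_i>0$ be a $\mathcal G_i$-measurable density for each $i$. An *extension* of $(Z_i)$ is a density $Z>0$ such that $\mathbb E[Z|\mathcal G_i]=Z_i$ for all $i$.

THEOREM 5.1. (i) *An extension exists if and only if $\liminf_iZ_i\ge1$ almost surely.*

(ii) *For $1<p<\infty$, an extension in $L^p$ exists if and only if $\sum_i(\mathbb E[Z_i^p]-1)<\infty$. In this case $\prod_iZ_i$ is such an extension.*

(iii) *A bounded extension exists if and only if $\sup_i\|Z_i\|_\infty<\infty$ and $\sum_i\operatorname{Var}Z_i<\infty$.*

For fair coins, (i) and (iii) correspond to the classical descriptions of the Rademacher coefficients of integrable and of bounded functions. The necessity in (ii) is a form of the $L^p$-boundedness of the projection onto sums of independent variables; see [2].

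We shall use two elementary observations.

REMARK 5.1. Suppose that $c_i(\delta)\ge0$ and $\sum_ic_i(\delta)<\infty$ for all $\delta>0$. Then there are $\delta_i\in(0,1/2]$ with $\delta_i\to0$ and $\sum_ic_i(\delta_i)<\infty$. To see this, choose $n_2<n_3<\cdots$ with $\sum_{i\ge n_k}c_i(1/k)\le2^{-k}$, and let $\delta_i=1/k$ for $n_k\le i<n_{k+1}$.

REMARK 5.2. Let $g_i$ be $\mathcal G_i$-measurable, with $0<g_i\le1$ and $\sum_i\mathbb P[g_i<1]<\infty$. Put $\hat g_i:=g_i/\mathbb E[g_i]$. Almost surely only finitely many $g_i$ differ from $1$, and $\prod_i\mathbb E[g_i]>0$. The partial products of the $\hat g_i$ are thus uniformly bounded and converge to a bounded density $G>0$. Under $G\cdot\mathbb P$, the $\mathcal G_i$ are independent and have marginal densities $\hat g_i$. The same reasoning applies to the product over any set of indices.

PROOF OF THEOREM 5.1. Set $D_i:=Z_i-1$.

1. *Necessity in* (i). Let $Z$ be an extension and let $N>0$. The variables $\mathbb E[Z\wedge N|\mathcal G_i]-\mathbb E[Z\wedge N]$ are the projections of $Z\wedge N$ onto mutually orthogonal subspaces of $L^2$. By Bessel's inequality their squares have summable expectations, so they tend to $0$ almost surely. Hence $\liminf_iZ_i\ge\mathbb E[Z\wedge N]$, and we let $N\to\infty$.

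2. *Sufficiency in* (i). By the second Borel–Cantelli lemma, $\sum_i\mathbb P[Z_i<1-\delta]<\infty$ for all $\delta>0$. Choose $(\delta_i)$ for these series as in Remark 5.1. Then Remark 5.2 applies to $g_i:=1\wedge(Z_i/(1-\delta_i))$. Define

$$r_i:=1-(1-\delta_i)\mathbb E[g_i],\qquad k_i:=\frac{Z_i-(1-\delta_i)g_i}{r_i}.$$

We have $0<r_i<1$ and $r_i\to0$. Moreover, $k_i$ is a density and $Z_i=r_ik_i+(1-r_i)\hat g_i$.

For $t\in(0,1)$, only finitely many $r_i$ exceed $t$. Therefore

$$Z^{(t)}:=\prod_{i:\,r_i>t}k_i\prod_{i:\,r_i\le t}\hat g_i$$

is a density whose $i$th marginal is $k_i$ if $t<r_i$, and $\hat g_i$ otherwise. It follows that $Z:=\int_0^1Z^{(t)}\,dt$ has marginals $Z_i$. Finally, $Z\ge(1-\max_ir_i)G>0$.

3. *Proof of* (ii). If the series converges, the martingale $\prod_{i\le n}Z_i$ is bounded in $L^p$. Its limit has mean one and marginals $Z_i$. It is positive by Kolmogorov's zero–one law.

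Conversely, let $Z\in L^p$ be an extension. For centered independent $\xi_i$, the inequalities of Rosenthal and of von Bahr and Esseen [14] state that

$$\mathbb E\Big|\sum\xi_i\Big|^q\le C_q\Big[\Big(\sum\mathbb E\xi_i^2\Big)^{q/2}+\sum\mathbb E|\xi_i|^q\Big]\quad(q\ge2),$$

$$\mathbb E\Big|\sum\xi_i\Big|^q\le2\sum\mathbb E|\xi_i|^q\quad(1\le q\le2).$$

Given a function $\psi$ with $\psi(D_i)\in L^q$, put $\theta(y):=y\psi(y)$ and $\xi_i:=\psi(D_i)-\mathbb E[\psi(D_i)]$. Then

$$(5.1)\qquad s_n:=\sum_{i\le n}\mathbb E[\theta(D_i)]=\mathbb E\Big[Z\sum_{i\le n}\xi_i\Big]\le\|Z\|_p\Big\|\sum_{i\le n}\xi_i\Big\|_q .$$

If $p\le2$, take $\psi(y)=\operatorname{sgn}(y)(|y|\wedge|y|^{p-1})$. Both $\psi^2$ and $|\psi|^q$ are at most $\theta$. Hence (5.1) bounds $s_n$ by a constant times $s_n^{1/2}+s_n^{1/q}$, which shows that $\sum_i\mathbb E[D_i^2\wedge|D_i|^p]<\infty$.

If $p>2$, the case $p=2$ gives $\sum_i\mathbb E[D_i^2]<\infty$. With $\psi(y)=\operatorname{sgn}(y)|y|^{p-1}$, (5.1) bounds $s_n$ by a constant times $s_n^{1/q}$. Thus $\sum_i\mathbb E|D_i|^p<\infty$ as well.

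On $[-1,\infty)$, the function $(1+y)^p-1-py$ is at most a constant times $y^2\wedge|y|^p$ if $p\le2$, and at most a constant times $y^2+|y|^p$ if $p>2$. This proves (ii).

4. *Proof of* (iii). Necessity follows from $Z_i\le\|Z\|_\infty$ and from (ii) with $p=2$. For the converse, let $Z_i\le K$ and $\sigma^2:=\sum_i\mathbb E[D_i^2]<\infty$.

4a. Assume first that $Z_i\ge c$ for all $i$, where $0<c\le1$. Set $L:=2c^{-1}e^{4\sigma^2}$ and $M_0:=1$, and define

$$e_i:=\mathbb E[M_{i-1}\mathbb 1_{\{M_{i-1}\le L\}}],\qquad M_i:=M_{i-1}\big(1+\mathbb 1_{\{M_{i-1}\le L\}}D_i/e_i\big).$$

We claim that $M_i$ is a positive density with $\mathbb E[M_i^2]\le\exp(4\sum_{j\le i}\mathbb E[D_j^2])$. If this holds for $i-1$, then $1-e_i\le\mathbb E[M_{i-1}^2]/L\le c/2$. Hence $e_i\ge1/2$, and $1+D_i/e_i>0$ because $D_i\ge c-1$. By independence, $\mathbb E[M_i]=1$ and $\mathbb E[M_i^2]\le\mathbb E[M_{i-1}^2](1+4\mathbb E[D_i^2])$. The claim follows.

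The martingale $M$ is constant once it exceeds $L$, so it is bounded by $L(1+2K)$. By the choice of $e_i$, its limit $Z$ satisfies

$$\mathbb E[Z|\mathcal G_i]=\mathbb E[M_i|\mathcal G_i]=1+D_i .$$

Either $Z>L$, or $Z=\prod_i(1+D_i/e_i)$. This product is almost surely positive by (ii) with $p=2$. Thus $Z$ is a bounded extension.

4b. In general, apply Remark 5.2 to $g_i:=1\wedge2Z_i$. This is possible because $\sum_i\mathbb P[Z_i<1/2]\le4\sigma^2$. Under $\mathbb P':=G\cdot\mathbb P$, the variables

$$Z_i':=Z_i/\hat g_i=\mathbb E[g_i]\,(Z_i\vee\tfrac12)$$

are densities which are uniformly bounded and uniformly bounded away from zero. Since $|Z_i'-1|\le|D_i|+1-\mathbb E[g_i]$ and $G$ is bounded, their $\mathbb P'$-variances are summable. Part 4a gives a bounded extension $Z'$ under $\mathbb P'$. Then $GZ'$ is a bounded extension of $(Z_i)$ under $\mathbb P$. $\square$

**6. Limits of portfolios.** A sequence of portfolios may move part of its investment to assets with larger and larger indices. The first lemma shows that this part contributes only a constant to the lower limit of the gains.

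LEMMA 6.1. *Let finitely supported sequences $\phi^n$ converge coordinatewise to $\phi\in\Phi$. There are a subsequence $(n_k)$ and a constant $c\in[-\infty,\infty]$ such that, with $T_k:=\sum_{i>k}\phi_i^{n_k}X_i$,*

$$\liminf_kT_k=c\qquad\text{and}\qquad\liminf_kV(\phi^{n_k})=V(\phi)+c .$$

PROOF. Choose $n_k$ so that $|\sum_{i\le k}(\phi_i^{n_k}-\phi_i)X_i|$ exceeds $2^{-k}$ with probability at most $2^{-k}$. Then $V(\phi^{n_k})-T_k\to V(\phi)$ almost surely. The variable $\liminf_kT_k$ is constant by the zero–one law. $\square$

Given $\phi^n\in\Phi$, we can truncate each $\phi^n$ after sufficiently many coordinates so that the errors in $V(\phi^n)$ tend to zero almost surely. Truncation does not increase $\rho$. In the next two proofs we may therefore assume that the $\phi^n$ are finitely supported.

LEMMA 6.2. *If $\mathcal M\ne\varnothing$, then $C$ is closed in probability.*

PROOF. Let $g$ lie in the closure of $C$. By Lemma 2.1(ii), there are $\phi^n$ with $\rho(\phi^n)\le1$ and $g\le1+\liminf_nV(\phi^n)$. Since $|\phi_i^n|\le1/(a_i\wedge a_i')$, a subsequence converges coordinatewise to some $\phi$ with $\rho(\phi)\le1$. By Lemma 2.1(iii), $\phi\in\Phi$.

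In Lemma 6.1 we have $T_k\ge-1$ and $\mathbb E^{\mathbb Q}[T_k]=0$ for $\mathbb Q\in\mathcal M$. Fatou's lemma gives $c\le0$, and so $g\le1+V(\phi)$. $\square$

LEMMA 6.3. *Let $(UNA)$ hold. If $\phi^n\in\Phi$ and $g:=\liminf_nV(\phi^n)>-\infty$, then $g\le V(\phi)$ for some $\phi\in\Phi$.*

PROOF. Let $\eta>0$ be the infimum in $(UNA)$, and set $\omega(y):=\sup_n\mathbb P[V(\phi^n)<-y]$. By assumption, $\omega(y)\to0$ as $y\to\infty$.

1. For a finite set $I$, the sum $\sum_{i\notin I}\phi^n_iX_i$ is nonpositive with probability at least $\eta$. By independence,

$$(6.1)\qquad \mathbb P\Big[\sum_{i\in I}\phi_i^nX_i<-y\Big]\le\omega(y)/\eta .$$

Taking $I=\{i\}$ and using $(NA)$, we see that $(\phi_i^n)_n$ is bounded. Pass to a subsequence which converges coordinatewise to some $\phi$. By Fatou's lemma, (6.1) also holds for $\phi$.

2. We show that $\phi\in\Phi$. Otherwise, by Lévy's equivalence theorem, the partial sums of $\sum_i\phi_iX_i$ are not Cauchy in probability. There are then $\delta>0$ and disjoint finite sets $I_k$ such that $B_k:=\sum_{i\in I_k}\phi_iX_i$ satisfies $\mathbb P[|B_k|>\delta]>\delta$.

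Write $\mathcal Q(\xi;y):=\sup_x\mathbb P[x\le\xi\le x+y]$. A closed interval of length $\delta$ either lies in $[-\delta,\delta]$, or misses one of $(-\infty,0]$ and $[0,\infty)$. Applying $(UNA)$ to $\pm B_k$, we obtain $\mathcal Q(B_k;\delta)\le1-(\delta\wedge\eta)$.

For $y\ge\delta$, the Kolmogorov–Rogozin inequality [14] gives, with an absolute constant $C_0$,

$$\mathcal Q\Big(\sum_{k\le N}B_k;y\Big)\le\frac{C_0\,y}{\delta}\Big(\sum_{k\le N}(1-\mathcal Q(B_k;\delta))\Big)^{-1/2}.$$

The right-hand side tends to $0$ as $N\to\infty$. On the other hand, (6.1) yields

$$\eta\le\mathbb P\Big[\sum_{k\le N}B_k\le0\Big]\le\frac{\omega(y)}{\eta}+\mathcal Q\Big(\sum_{k\le N}B_k;y\Big).$$

Letting $N\to\infty$ and then $y\to\infty$ gives a contradiction.

3. We can now apply Lemma 6.1. Since $\mathbb P[T_k\le0]\ge\eta$ for all $k$, we have $c\le0$. Hence $g\le V(\phi)$. $\square$

**7. Proofs of the criteria.** Let $\mathcal Z_i$ be the set of $\sigma(X_i)$-measurable densities $Z>0$ such that $ZX_i$ is integrable with mean zero. With $\mathcal G_i=\sigma(X_i)$, the densities of the elements of $\mathcal M$ are exactly the extensions of sequences $Z_i\in\mathcal Z_i$. It remains to choose these marginals.

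LEMMA 7.1. *Let $h$ be $\sigma(X_i)$-measurable, with $0<h\le1$ and $hX_i$ bounded. If $\gamma>0$ and $-\gamma a_i'\le\mathbb E[hX_i]\le\gamma a_i$, then some $Z\in\mathcal Z_i$ satisfies $Z\ge h/(1+2\gamma)$. In particular, $\mathcal Z_i\ne\varnothing$.*

PROOF. Put $m:=\mathbb E[hX_i]$. If $m=0$, take $Z=h/\mathbb E[h]$. Otherwise assume, by symmetry, that $m>0$. Since $m/(2\gamma)<a_i$, the event $F:=\{-L\le X_i\le-m/(2\gamma)\}$ has positive probability for large $L$. Then $r:=m/|\mathbb E[X_i|F]|\le2\gamma$, and we take

$$Z:=\frac{h+r\mathbb 1_F/\mathbb P[F]}{\mathbb E[h]+r}.$$

For the last assertion, use $h=1/(1+|X_i|)$ and a large $\gamma$. $\square$

PROOF OF THEOREM 3.1. The implication (i) $\Rightarrow$ (iv) is Lemma 6.2.

1. (iv) $\Rightarrow$ (ii). If $c$ and $(V_n)$ violate (ii), the claims $1+V_n\wedge c$ belong to $C$ and converge in probability to $1+c$. By Lemma 2.1(i), $1+c\notin C$.

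2. (ii) $\Rightarrow$ (iii). Suppose that the numbers $\lambda_i:=\lambda_i(\delta)$ have partial sums $\Lambda_n\to\infty$. If $\lambda_i>0$, choose $\hat Y_i\in\{Y_i,Y_i'\}$ with $\mathbb E[\hat Y_i\wedge\lambda_i^{-1}]\ge\delta$. Otherwise put $\hat Y_i=0$.

The variables $\xi_i:=(\lambda_i\hat Y_i)\wedge1$ are independent and lie in $[-\lambda_i,1]$. With $m_n:=\sum_{i\le n}\mathbb E[\xi_i]\ge\delta\Lambda_n$, we have

$$\operatorname{Var}\sum_{i\le n}\xi_i\le\sum_{i\le n}\mathbb E|\xi_i|\le m_n+2\Lambda_n\le(1+2/\delta)m_n .$$

By Chebyshev's inequality, $\mathbb P[\sum_{i\le n}\xi_i\ge m_n/2]\to1$. The gains

$$V_n:=\Lambda_n^{-1}\sum_{i\le n}\lambda_i\hat Y_i\in\mathcal K$$

thus satisfy $V_n\ge-1$ and $\mathbb P[V_n\ge\delta/2]\to1$, contrary to (ii).

3. (iii) $\Rightarrow$ (i). By Remark 5.1, there are $\delta_i\in(0,1/2]$ with $\delta_i\to0$ and $\sum_i\lambda_i(\delta_i)<\infty$. Put $K_i:=1/(\lambda_i(\delta_i)+2^{-i})$ and $\gamma_i:=\delta_i\vee K_i^{-1}$. Then $\sum_iK_i^{-1}<\infty$ and $\gamma_i\to0$. For all large $i$ we have $K_i\ge1$, and hence

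$$(7.1)\qquad \mathbb E[Y_i\wedge K_i]<\delta_i,\qquad\mathbb E[Y_i'\wedge K_i]<\delta_i .$$

For these $i$, we construct $h_i$ satisfying the hypotheses of Lemma 7.1 with $\gamma=\gamma_i$.

If $a_i=a_i'=\infty$, the condition on the mean is void. We take $h_i:=1\wedge(L_i/|X_i|)$, where $L_i>0$ is so large that $\mathbb P[h_i<1]\le2^{-i}$.

Otherwise we may assume, by symmetry, that $a_i\le a_i'$ and $a_i<\infty$. Let $h_i:=K_i/(Y_i\vee K_i)$, so that $h_iX_i=a_i(Y_i\wedge K_i)$. By (7.1), $\mathbb E[h_iX_i]\le\gamma_ia_i$. For the lower bound there are two cases:

- If $a_i'>K_ia_i$, then $\mathbb E[h_iX_i]\ge-a_i\ge-\gamma_ia_i'$.
- If $a_i'\le K_ia_i$, then $h_i=1$ and $Y_i'\le1\le K_i$. Thus (7.1) gives $\mathbb E[h_iX_i]=-a_i'\mathbb E[Y_i']\ge-\gamma_ia_i'$.

In both cases, Markov's inequality for $1+Y_i\wedge K_i$ gives $\mathbb P[h_i<1]\le2/K_i$.

Lemma 7.1 now provides $Z_i\in\mathcal Z_i$ with $Z_i\ge h_i/(1+2\gamma_i)$. For the finitely many remaining indices, choose any $Z_i\in\mathcal Z_i$. By the Borel–Cantelli lemma, $\liminf_iZ_i\ge1$. Theorem 5.1(i) then yields an element of $\mathcal M$. $\square$

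For Theorem 3.2 we need the usual duality between utility maximization and pricing densities [1, 4]. We prove it for one asset, without integrability assumptions. Let $\Theta$ be either $z^p-1-p(z-1)$ on $I=[0,\infty)$, or $(z-1)^2$ on $I=[0,K]$. Put

$$u(x):=\min_{z\in I}(\Theta(z)+zx).$$

A computation gives $u(x)=(p-1)u_p(x/p)$ in the first case and $u(x)=v_K(x/2)$ in the second. In both cases the minimizer $z(x)$ is continuous in $x$.

LEMMA 7.2. *Let $\mathcal D_i$ be the set of bounded $\sigma(X_i)$-measurable $W$ with values in $I\setminus\{0\}$ such that $WX_i$ is bounded. Then*

$$\inf\{\mathbb E[\Theta(W)]:W\in\mathcal D_i,\ \mathbb E[WX_i]=0\}\le J_i(u).$$

PROOF. Let $F(m)$ be the same infimum under the constraint $\mathbb E[WX_i]=m$. The function $F$ is convex and nonnegative. By $(NA)$, the mean $\mathbb E[WX_i]$ takes both signs on the convex set $\mathcal D_i$. Hence $F$ is finite near $0$ and has a subgradient $-\lambda$ there. This means that

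$$F(0)\le\mathbb E[\Theta(W)+\lambda WX_i]\qquad\text{for all }W\in\mathcal D_i .$$

Take $W=z(\lambda X_i)\vee n^{-2}$ on $\{|X_i|\le n\}$, and $W=1/|X_i|$ elsewhere. On the first set the integrand is at most $u(\lambda X_i)+O(1/n)$. On the second it is bounded uniformly in $n$. Since $u$ is bounded above, letting $n\to\infty$ gives $F(0)\le\mathbb E[u(\lambda X_i)]$. $\square$

PROOF OF THEOREM 3.2. 1. Let $Z$ be the density of some $\mathbb Q\in\mathcal M$, either in $L^p$ or bounded by $K>1$. Put $Z_i:=\mathbb E[Z|X_i]\in\mathcal Z_i$. Integrating the inequality $u(\lambda X_i)\le\Theta(Z_i)+\lambda Z_iX_i$ gives $J_i(u)\le\mathbb E[\Theta(Z_i)]$. The right-hand side equals $\mathbb E[Z_i^p]-1$ in the first case and $\operatorname{Var}Z_i$ in the second. It is summable by Theorem 5.1.

2. Conversely, assume that $\sum_iJ_i(u)<\infty$. By Lemma 7.2, there are $W_i\in\mathcal D_i$ with $\mathbb E[W_iX_i]=0$ and $\sum_i\mathbb E[\Theta(W_i)]<\infty$. Jensen's inequality shows that the positive numbers $m_i:=\mathbb E[W_i]$ tend to $1$. Set $Z_i:=W_i/m_i\in\mathcal Z_i$. In the first case,

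$$\mathbb E[Z_i^p]-1=\frac{\mathbb E[\Theta(W_i)]-\Theta(m_i)}{m_i^p}\le\frac{\mathbb E[\Theta(W_i)]}{m_i^p}.$$

In the second, $Z_i\le K/m_i$ and $\operatorname{Var}Z_i\le\mathbb E[\Theta(W_i)]/m_i^2$. Parts (ii) and (iii) of Theorem 5.1 give the required densities. $\square$

PROOF OF THEOREM 3.3. 1. (i) $\Rightarrow$ (ii). Suppose that the series diverges for every $K$, and fix $K>1$. Choose multiples $\xi_i$ of $X_i$ with $\mathbb E[w_K(\xi_i)]\ge J_i(w_K)/2$. Put $F_i:=\{e^{-\xi_i}>K\}$ and

$$d_i:=1-\mathbb E[e^{-\xi_i}\mathbb 1_{F_i^c}]=\mathbb E[w_K(\xi_i)]+K\,\mathbb P[F_i]\in[0,1].$$

Since $\sum_id_i=\infty$, there is $n$ with $\sqrt K\le\sum_{i\le n}d_i\le\sqrt K+1$. Then

$$\mathbb P\Big[\sum_{i\le n}\xi_i\le0\Big]\le\sum_{i\le n}\mathbb P[F_i]+\prod_{i\le n}(1-d_i)\le\frac{\sqrt K+1}{K}+e^{-\sqrt K}.$$

As $K$ is arbitrary, (i) fails.

2. (ii) $\Rightarrow$ (i). Suppose that $\delta_n:=\sum_{i>n}J_i(w_K)\to0$ and that (i) fails. A portfolio of the first $n$ assets has a nonpositive gain with probability at least $\prod_{i\le n}(\mathbb P[X_i>0]\wedge\mathbb P[X_i<0])>0$. By independence, (i) therefore also fails for the assets with index $i>n$. We can thus find finite sums $V_n=\sum_{i>n}\xi_{n,i}$ of multiples of the $X_i$ such that $\mathbb P[V_n>0]\to1$. We consider only $n$ for which $\mathbb P[V_n>0]>1/2$ and $\delta_n\le1/2$.

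2a. The function $s\mapsto\sum_i\mathbb E[(e^{-s\xi_{n,i}}\wedge K-1)^2]$ is continuous and vanishes at $0$. Its limit at infinity is at least $\sum_i\mathbb P[\xi_{n,i}>0]>1/2$. After multiplying $V_n$ by a positive constant, we may assume that $h_{n,i}:=e^{-\xi_{n,i}}\wedge K$ satisfies

$$(7.2)\qquad \sum_i\mathbb E[(h_{n,i}-1)^2]=1/2 .$$

Put $m_{n,i}:=\mathbb E[h_{n,i}]$, $\Pi_n:=\prod_im_{n,i}$ and $H_n:=\Pi_n^{-1}\prod_ih_{n,i}$. The definition of $J_i$ gives $\sum_i(1-m_{n,i})^+\le\delta_n$. Hence $m_{n,i}\ge1/2$ and $\Pi_n\ge1-\delta_n$.

The centered variables $D_{n,i}:=h_{n,i}/m_{n,i}-1$ lie in $[-1,2K]$, and $\sum_i\mathbb E[D_{n,i}^2]\le2$ by (7.2). Since $\mathbb E[(1+D_{n,i})^3]\le1+(3+2K)\mathbb E[D_{n,i}^2]$, the densities $H_n$ are bounded in $L^3$.

2b. On $\{V_n>0\}$ we have $\prod_ih_{n,i}\le e^{-V_n}<1$, so that

$$(7.3)\qquad H_n<1/\Pi_n\le1/(1-\delta_n).$$

Thus $(H_n-1)^+\to0$ in probability, and therefore in $L^1$. As $\mathbb E[H_n]=1$, we get $H_n\to1$ in $L^1$, and then in $L^2$. Inequality (7.3) now forces $\Pi_n\to1$. Since

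$$1+\sum_i(m_{n,i}-1)^+\le\Pi_n/(1-\delta_n),$$

it follows that $\sum_i|m_{n,i}-1|\to0$. Finally, $\sum_i\operatorname{Var}h_{n,i}\le K^2\operatorname{Var}H_n\to0$. These two limits contradict (7.2).

3. (i) $\Rightarrow$ (iii). Apply Lemma 6.3 along an almost surely convergent subsequence.

4. (iii) $\Rightarrow$ (iv). Choose $c_i>0$ such that $S:=\sum_ic_i|X_i|<\infty$ almost surely. Let $d\mathbb P''/d\mathbb P'$ be proportional to $1/(1+S)$. The convex cone $A\cap L^1(\mathbb P'')$ is closed in $L^1(\mathbb P'')$ and contains $-L^1_+(\mathbb P'')$ and all $\pm X_i$. By Lemma 2.1(ii), it meets $L^1_+(\mathbb P'')$ only at $0$. For such a cone, the Kreps–Yan theorem ([9], Section 5.2) provides $\mathbb Q\sim\mathbb P''$ with bounded $d\mathbb Q/d\mathbb P''$ under which all its elements have nonpositive mean. This $\mathbb Q$ is as required.

5. (iv) $\Rightarrow$ (i). If (i) fails, then by scaling there are $V_n\in\mathcal K$ with $\mathbb P[V_n<1]\le2^{-n}$. Hence $\liminf_nV_n\ge1$ and $\Gamma:=\sup_nV_n^-<\infty$. Apply (iv) with $d\mathbb P'/d\mathbb P$ proportional to $1/(1+\Gamma)$. Then $\Gamma\in L^1(\mathbb Q)$, and Fatou's lemma gives $1\le\liminf_n\mathbb E^{\mathbb Q}[V_n]=0$, which is absurd. $\square$

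**8. Proofs of the hedging and existence results.** In the first proof we correct a mean by placing a small mass far out in an unbounded tail. Delbaen and Schachermayer [8] used this device for finitely many assets. The product structure allows us to apply it to each coordinate separately.

PROOF OF THEOREM 4.1. Necessity follows from parts (ii) and (iii) of Lemma 2.1. For sufficiency, the case $x=0$ is trivial. If $x>0$, then $xC$ is closed, so we may assume that $g$ is bounded. We suppose that $g-x\notin A$ and construct $\mathbb Q\in\mathcal M$ with $\mathbb E^{\mathbb Q}[g]>x$.

1. The set $\{h\in A:|h|\le1\}=\{h\in C-1:|h|\le1\}$ is closed in probability. By the Krein–Šmulian theorem, the convex cone $A\cap L^\infty$ is therefore weak-star closed ([9], Section 5.2). It contains $-L^\infty_+$. Separation yields a probability $\mathbb Q_0\ll\mathbb P$ with $\mathbb E^{\mathbb Q_0}[g]>x$ and $\mathbb E^{\mathbb Q_0}[h]\le0$ for all $h\in A\cap L^\infty$.

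If $a_i<\infty$, then $X_i\wedge n\in A\cap L^\infty$ for all $n$. Hence $X_i$ is $\mathbb Q_0$-integrable with nonpositive mean. Likewise, if $a_i'<\infty$, it is $\mathbb Q_0$-integrable with nonnegative mean.

2. Let $\pi=\bigotimes_i\pi_i$ and $\nu_0$ be the laws of $X$ under $\mathbb P$ and $\mathbb Q_0$. Let $\xi$ have law $\nu_0$ on an auxiliary space, and fix $\delta\in(0,1)$. We modify each $\xi_i$ in two steps, always using new independent randomness.

First, if $a_i=a_i'=\infty$, we replace $\xi_i$ on $\{|\xi_i|>L\}$ by a draw from $\pi_i$ conditioned on a bounded set. In all cases the coordinate is now integrable. Its mean $m_i$ can be positive only if $a_i=\infty$, and negative only if $a_i'=\infty$.

Second, if $m_i>0$, we replace the coordinate with probability $r$ by a draw from $\pi_i$ conditioned on a bounded subset of $(-\infty,-L']$. We choose $r$ so that the new mean is zero, and then $r\le m_i/L'$. The case $m_i<0$ is symmetric.

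Taking $L$ and then $L'$ large, we ensure that coordinate $i$ is replaced with probability at most $\delta2^{-i}$.

3. Let $\nu$ be the law of the modified sequence. Almost surely, the set of replaced coordinates is finite. On the event that it equals $I$, the law is dominated by the product of the law of $(\xi_i)_{i\notin I}$ with finite measures absolutely continuous with respect to $\pi_i$, $i\in I$. Hence $\nu\ll\pi$. Moreover, the densities of $\nu$ and $\nu_0$ differ by at most $2\delta$ in $L^1(\pi)$.

Write $d\mathbb Q_0/d\mathbb P=(d\nu_0/d\pi)(X)\,N$, with $N:=1$ where the first factor vanishes. Then $\mathbb E[N|X]=1$. Define $\mathbb Q_1$ by the density $(d\nu/d\pi)(X)\,N$. Every $X_i$ is integrable and centered under $\mathbb Q_1$, and

$$|\mathbb E^{\mathbb Q_1}[g]-\mathbb E^{\mathbb Q_0}[g]|\le2\delta\|g\|_\infty .$$

For any $\mathbb Q_2\in\mathcal M$, the measure $\mathbb Q:=(1-\delta)\mathbb Q_1+\delta\mathbb Q_2$ belongs to $\mathcal M$. It satisfies $\mathbb E^{\mathbb Q}[g]>x$ when $\delta$ is small. $\square$

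PROOF OF THEOREM 4.2. We may assume that $U$ is not constant and that the supremum $s$ is finite. Let $G_n=B+V(\phi^n)$ be a maximizing sequence with finite expected utilities. There are constants $k_0$ and $k>0$ with $U(y)\le k_0-ky^-$, so $(G_n^-)$ is bounded in $L^1$.

By Lemma A1.1 in [7], any sequence of nonnegative random variables has forward convex combinations which converge almost surely in $[0,\infty]$. Apply this first to $(G_n^-)$, where the limit is finite by Fatou's lemma, and then to the corresponding combinations of $(G_n^+)$. We obtain $\tilde\phi^n\in\operatorname{conv}(\phi^j,j\ge n)$ such that $B+V(\tilde\phi^n)$ converges almost surely to some $G$ with values in $(-\infty,\infty]$.

By Lemma 6.3, $G\le B+V(\phi)$ for some $\phi\in\Phi$. Since $U$ is concave, nondecreasing and bounded above, Fatou's lemma gives

$$\mathbb E[U(B+V(\phi))]\ge\mathbb E[U(G)]\ge\limsup_n\mathbb E[U(B+V(\tilde\phi^n))]\ge s .\qquad\square$$

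The last proof uses the quantitative no-arbitrage bound (8.1) below, which was obtained in [3] under a third moment assumption.

PROOF OF COROLLARY 4.1. 1. By Theorem 3.3, $(UNA)$ gives a bounded risk-neutral density, and hence one in $L^2$. If $Z\in L^2$ is a risk-neutral density, then $b_i=\mathbb E[Z\varepsilon_i]$, and Bessel's inequality gives (1.1).

2. Assume (1.1). For finitely supported $\phi$, put $S:=\sum_i\phi_i\varepsilon_i$. The Marcinkiewicz–Zygmund inequality states that $\mathbb E|S|\ge c_0\,\mathbb E[(\sum_i\phi_i^2\varepsilon_i^2)^{1/2}]$ with an absolute constant $c_0>0$. By Jensen's inequality and (4.1), there is thus $c>0$, independent of $\phi$, such that $\mathbb E[S^-]=\mathbb E|S|/2\ge c|\phi|$. Since $\mathbb E[S^2]=|\phi|^2$, the Cauchy–Schwarz inequality gives

$$\mathbb P[S\le-c|\phi|/2]\ge c^2/4 .$$

Choose $n$ with $\sum_{i>n}b_i^2\le c^2/16$. If $\phi$ is supported in $\{i>n\}$, then $V(\phi)\le-c|\phi|/4$ with probability at least $c^2/4$. By $(NA)$, there is $c'>0$ such that the events $\{X_i\ge c'\}$ and $\{X_i\le-c'\}$, $i\le n$, all have positive probability. Combining these facts by independence, we find $\alpha>0$ such that

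$$(8.1)\qquad \mathbb P[V(\phi)\le-\alpha|\phi|]\ge\alpha$$

for all finitely supported $\phi$. This proves $(UNA)$.

3. Applied to partial sums, (8.1) shows that $\Phi\subset\ell^2$. Conversely, for $\phi\in\ell^2$ the series converges almost surely and in $L^2$, with $\|V(\phi)\|_2\le(1+|b|)|\phi|$. By (8.1) and continuity, $\mathbb E[V(\phi)^-]\ge\alpha^2|\phi|$ on $\ell^2$.

We may assume that $U$ is not constant. There is then $k>0$ such that, for each $\delta>0$ and some constant $k_\delta$, we have $U(x+y)\le k_\delta+\delta y^+-ky^-$ for all $y$. Hence

$$\mathbb E[U(x+V(\phi))]\le k_\delta+\big(\delta(1+|b|)-k\alpha^2\big)|\phi| .$$

For small $\delta$, this shows that maximizing sequences are bounded in $\ell^2$. The functional is concave. It is upper semicontinuous in norm by Fatou's lemma, because $U$ has an affine majorant. It is therefore weakly upper semicontinuous, and a weak limit point of a maximizing sequence is optimal. $\square$
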